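\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Mk}{\overline{\mathcal{M}}_{k}^{d}(\CP^n)}
\newcommand{\DM}{\overline{\mathcal{M}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gw}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\begin{document}
\title{On the degree of real rational curves through real points of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rational curve through $k$ general points of projective $n$-space has degree at least $d(k)=((n-1)k-n+3)/(n+1)$. When the points are real and $n\leq3$, Welschinger invariants produce real curves of nearly this degree. We prove an existence theorem in every dimension. For even $n$, let $h$ be the order of $2$ modulo $n+1$. Then any $k$ general real points lie on a real rational curve of each degree $d\geq d(k)+3+\frac{2}{n+1}\lfloor k/2^h\rfloor$. For odd $n$, where $d\geq d(k)+1$ suffices, we show that real families of interpolating curves have exponentially large Betti numbers for every general real configuration. The main tool is an explicit solution modulo two of the associativity equations along the point class. It gives the parity of the number of rational curves through general points in all dimensions and degrees.
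\end{abstract}

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

This paper concerns real rational curves through prescribed real points of $\CP^n$, where $n\geq2$. Over the real numbers, the number of solutions of such a problem varies with the points and may be zero. Welschinger \cite{W1,W2} found signed counts in dimensions two and three which do not vary. They are non-zero for the plane \cite{IKS1} and, in odd degree, for $\CP^3$ \cite{BM}, so that real solutions always exist in these cases. The signs come from an orientation of part of the space of real stable maps. For $\CP^3$, Puignau \cite{Pu} expressed the obstruction to a global orientation in terms of boundary divisors. Here we study the existence question in all dimensions. We work modulo two, where no orientation is needed.

Put $m=n+1$ and let $k\geq2$. Denote by $\Mk$ the space of genus zero stable maps of degree $d$ with $k$ marked points \cite{FP}, and by $F_x$ the fibre of the evaluation map $\Mk\to(\CP^n)^k$ over a configuration $x$. The expected dimension of $F_x$ is $m(d-d(k))$, where
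$$d(k)=\frac{(n-1)k-n+3}{n+1}=k-1-\frac{2(k-2)}{m}.$$
Thus no rational curve of degree less than $d(k)$ passes through $k$ general points. Over the complex numbers there is no other restriction once $d\geq n$, by a theorem of Sacchiero (see \cite{LV}). Throughout, \emph{general} means outside a proper algebraic subset, so a statement about general real configurations holds in every chamber. A \emph{real rational curve through $x$} is a real morphism $\CP^1\to\CP^n$, birational onto its image, which sends $k$ distinct real points to the points of $x$.

For odd $n$, Georgieva and Zinger \cite{GZ} computed signed counts with conjugate pairs of constraints. They proved that these counts are odd when the degree and the codimensions are odd \cite[Corollary 1.4]{GZ}, and this parity also gives real curves through real points. Koll\'ar \cite{Ko} constructed, for each even $d$, open sets of configurations of $2d$ points in $\RP^3$ which lie on no real rational curve of degree $d$. Invariants with real point constraints in higher dimension were defined by Solomon and Tukachinsky for odd $n$ (see \cite{ST}) and by Netser Zernik for even $n$ \cite{NZ}. They contain correction terms and are not known to bound the number of irreducible curves. For even $n\geq4$, the only general bound we know of comes from gluing rational normal curves, and it exceeds $d(k)$ by about $2k/((n+1)(n+2))$.

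When $n$ is even, let $h$ be the order of $2$ in $(\Z/m\Z)^{\times}$. Our main result is the following.

\begin{theo}\label{exist}
A general configuration of $k$ points of $\RP^n$ lies on a real rational curve of degree $d$ whenever
\begin{align*}
d&\geq d(k)+1 &&\text{if $n$ is odd,}\\
d&\geq d(k)+3+\frac{2}{n+1}\left\lfloor\frac{k}{2^h}\right\rfloor &&\text{if $n$ is even.}
\end{align*}
\end{theo}

The odd case can also be deduced from \cite{GZ}, and Koll\'ar's examples show that its term $+1$ cannot be removed. The even case is the new one. We have $h=n$ for $n=4,10,12,18,28,\dots$, and $h>\sqrt n$ for almost all even $n$ \cite{KP}. In $\RP^{100}$, for example, the real and complex minimal degrees differ by at most three as long as $k<2^{100}$.

Theorem \ref{exist} rests on a formula for the parity of the complex counts. For $\ell\geq0$, let $N_\ell$ be the number of rational curves of degree $(n-1)\ell+1$ through $m\ell+2$ general points of $\CP^n$. For even $n$, these are all the point problems of expected dimension zero.

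\begin{theo}\label{parity}
Let $E(y)=\sum_{i\geq0}y^{mi+1}/(mi+1)!$ and let $y(\tau)$ be the power series defined by $E(y(\tau))=\tau$. The coefficient of $\tau^{m\ell}/(m\ell)!$ in $E'(y(\tau))$ is an integer congruent to $N_\ell$ modulo two. Moreover:
\begin{enumerate}
\item if $n$ is odd, every $N_\ell$ is odd;
\item if $n$ is even, $N_\ell$ is odd for $\ell=\lceil 2^s/m\rceil$ with $1\leq s<h$ and for $\ell=(2^h-1)/m$, and $N_\ell$ is even for all $\ell>(2^h-1)/m$.
\end{enumerate}
\end{theo}

Assertion 1 is due to Georgieva and Zinger. They remark that they see no way to recover their parity statement directly from the complex recursion, and our proof does this for point constraints. For $n=2$, assertion 2 is the familiar evenness of Kontsevich's numbers from degree three on. For every even $n$, it implies that $2^h+1$ general real points lie on a real rational curve of exactly the minimal degree. Examples are degree $10$ through $17$ points of $\RP^4$ and degree $838$ through $1025$ points of $\RP^{10}$.

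An odd count guarantees a single real curve. In families of positive dimension it forces much more. Put
$$\cL=\{\ell\geq0 : N_\ell\text{ is odd}\}.$$

\begin{theo}\label{betti}
Let $\rho\geq1$ and $j\geq0$. Put $k=m\rho+j+2$ and $d=k-1-2\rho$, so that $F_x$ has expected dimension $2j$. For a general $x\in(\RP^n)^k$, the real locus $\R F_x$ satisfies
$$\dim H^j(\R F_x;\Z/2\Z)\ \geq \sum_{\substack{\ell_0+\dots+\ell_j=\rho\\ \ell_i\in\cL\setminus\{0\}}}\frac{(m\rho)!}{(m\ell_0)!\cdots(m\ell_j)!}.$$
If $n$ is odd, the sum is at least $((j+1)/6)^{m\rho}$ when $j<\rho$, and for fixed $j$ it is asymptotic to $m^{-j}(j+1)^{m\rho}$.
\end{theo}

For instance, removing one point from a general configuration of Koll\'ar's leaves a real surface of solutions whose first Betti number grows at least like a constant times $4^d$. For any odd $n$, taking $j\sim k/\log k$ gives degree $(1+o(1))d(k)$ and a Betti number at least $k^{(1-o(1))k}$. This is the growth rate of the Welschinger invariants of the plane \cite{IKS2}.

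In even dimension we do not obtain a bounded excess for all $k$. When $n+2$ is a power of two, we have $2^h=n+2$ and Theorem \ref{exist} does not improve on gluing rational normal curves. For $n=2$ it is weaker than \cite{IKS1}. Proposition \ref{vanish} shows that the parity of primary Gromov--Witten invariants cannot give an excess of smaller order than ours.

The proof begins by assembling curves of the boundary from solutions of problems with odd counts, and then smoothing them (section \ref{reduc}). To find enough such problems, we turn associativity modulo two into a differential equation for a single operator and exhibit its solution (section \ref{quantum}). Repeatedly squaring a derivation then locates odd coefficients (section \ref{odd}). The same boundary curves yield independent cohomology classes of the real fibres (section \ref{fibres}).

\section{Proof}

\subsection{Reduction to the boundary}\label{reduc}

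A \emph{real stable map} will mean a stable map defined over $\R$ all of whose marked points are real.

\begin{lemm}\label{block}
If $\ell\in\cL$, then $m\ell+2$ general points of $\RP^n$ are the images of the marked points of a real stable map of degree $(n-1)\ell+1$.
\end{lemm}

\begin{proof}
The fibre over a general configuration consists of $N_\ell$ maps with smooth source and no automorphisms \cite[Lemma 14]{FP}. Complex conjugation acts on this set of odd cardinality, so it fixes an element. Since this element has no automorphisms, it is defined over $\R$ together with each of its marked points.
\end{proof}

\begin{lemm}\label{smooth}
Fix $k$ and $d\geq1$, and let $x\in(\RP^n)^k$ be general. If a real stable map of degree $d$ evaluates to $x$, then a real rational curve of degree $d$ passes through $x$.
\end{lemm}

\begin{proof}
The stack $\mathfrak M$ of genus zero stable maps of degree $d$ with $k$ marked points is smooth and of finite type over $\R$. The open substack $\mathfrak M^\circ$ of maps with smooth source which are birational onto their image is dense \cite{K,FP}. By generic smoothness and a dimension count, the fibre $\mathfrak M_x$ over a general $x$ is smooth and $\mathfrak M^\circ\cap\mathfrak M_x$ is dense in it.

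The given $\R$-point of $\mathfrak M_x$ lifts to an $\R$-point of a scheme $Y$ smooth over $\mathfrak M_x$ \cite[Th\'eor\`eme 6.3]{LMB}. We may take $Y$ connected. As $Y$ is smooth over $\R$ and has a real point, its real points are Zariski dense, and one of them maps to $\mathfrak M^\circ$. The source of the corresponding map has a real marked point, so it is the real projective line.
\end{proof}

\begin{prop}\label{glue}
Let $\rho=\ell_0+\dots+\ell_j$ with $\ell_i\in\cL$, and let $k=m\rho+j+2$. For each $d\geq k-1-2\rho$, a general configuration of $k$ points of $\RP^n$ lies on a real rational curve of degree $d$.
\end{prop}

\begin{proof}
Divide the configuration into points $c_0,\dots,c_{j+1}$ and sets $A_0,\dots,A_j$ with $|A_i|=m\ell_i$. Lemma \ref{block} gives a real stable map $C_i$ of degree $(n-1)\ell_i+1$ through $\{c_i\}\cup A_i\cup\{c_{i+1}\}$. For $1\leq i\leq j$, take a copy of $\CP^1$ contracted to $c_i$, with three real points. Glue two of them to the points of $C_{i-1}$ and $C_i$ marked by $c_i$, and mark the third by $c_i$. We obtain a real stable map through the $k$ points, of degree
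$$(n-1)\rho+j+1=k-1-2\rho.$$
Attach real lines at unmarked smooth real points until the degree is $d$, and apply Lemma \ref{smooth}.
\end{proof}

Note that $0\in\cL$, since one line passes through two points. It remains to show that every integer is a sum of few elements of $\cL$.

\subsection{The quantum product modulo two}\label{quantum}

\paragraph{Divided powers.}
Let $S$ be the ring of series $\sum_{k\geq0}c_k\tau^{[k]}$ with $c_k\in\F_2[q]/(q^2-1)$, multiplied according to
$$\tau^{[i]}\tau^{[k]}=\binom{i+k}{i}\tau^{[i+k]}.$$
The symbol $\tau^{[k]}$ stands for $\tau^k/k!$. The shift $D\tau^{[k]}=\tau^{[k-1]}$, with $D1=Dq=0$, is a derivation. We write $I_k$ for the ideal of series with no term of order less than $k$.

Give $q^d\tau^{[k]}$ the parity of $d+k$. This makes $S$ a $\Z/2\Z$-graded ring, and $D$ exchanges the two parities. The components of $f$ are denoted by $f^{\mathrm{ev}}$ and $f^{\mathrm{odd}}$.

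Let $\varepsilon:S\to\F_2$ be evaluation at $\tau=0$, $q=1$. Since $\binom{2k}{k}$ is even for $k>0$,
\begin{equation}\label{square}
f^2=\varepsilon(f)\qquad\text{for all }f\in S.
\end{equation}
In particular, an element with $\varepsilon(f)=1$ is its own inverse.

\paragraph{Gromov--Witten invariants.}
Let $T_a$ be the class of a linear subspace of codimension $a$. Put $H=T_1$ and $P=T_n$. The genus zero invariant $\gw{T_{a_1},\dots,T_{a_l}}_d$ is an integer, and it vanishes unless
\begin{equation}\label{dim}
a_1+\dots+a_l=md+n-3+l.
\end{equation}
We set it equal to zero when $d=0$ and $l\leq2$. Inside a bracket, $P^k$ means $k$ insertions of $P$. An omitted subscript means the sum over $d$, which has at most one non-zero term. We use the fundamental class, divisor and splitting axioms and the associativity (WDVV) equations \cite{KM,FP}.

Let $V$ be the free $S$-module with basis $T_0,\dots,T_n$, equipped with the pairing $g(T_a,T_b)=\delta_{a+b,n}$. The formula
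$$g(T_a*T_b,T_c)=\sum_{k,d}\gw{P^k,T_a,T_b,T_c}_d\,q^d\tau^{[k]}$$
defines a commutative and associative product on $V$ with unit $T_0$. At $\tau=0$ it is the small quantum product, for which $H*T_a=T_{a+1}$ if $a<n$ and $H*T_n=qT_0$.

\subsubsection{A differential equation}

\begin{defi}
Let $U$ and $\Pi$ be the operators of quantum multiplication by $H+\tau P$ and by $P$. Put
$$u_{ab}=g(UT_a,T_b),\qquad G_{ab}=\sum_{k,d}\gw{P^k,T_a,T_b}_d\,q^d\tau^{[k]}.$$
\end{defi}

For even $n$, the class $H+\tau P$ is the reduction of the Euler field. The idea of recovering the product from multiplication by this field comes from Dubrovin's theory \cite{Du}.

\begin{lemm}\label{ode}
We have $u_{ab}=\delta_{a+b,n-1}+G_{ab}^{\mathrm{odd}}$, and
\begin{equation}\label{system}
\Pi U=U\Pi,\qquad \Pi T_0=P,\qquad Du_{ab}=g(\Pi T_a,T_b)^{\mathrm{ev}}.
\end{equation}
The pair $(U,\Pi)$ is the only pair of $S$-linear operators which satisfies \eqref{system} and in which $U$ reduces at $\tau=0$ to small quantum multiplication by $H$.
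\end{lemm}

\begin{proof}
The coefficient of $q^d\tau^{[k]}$ in $u_{ab}$ is
$$\gw{P^k,T_a,T_b,H}_d+k\gw{P^k,T_a,T_b}_d.$$
For $k=d=0$ this is $\delta_{a+b,n-1}$. Otherwise the divisor axiom turns it into $(d+k)\gw{P^k,T_a,T_b}_d$. This proves the first formula. Since $DG_{ab}=g(\Pi T_a,T_b)$, the last equation of \eqref{system} follows. The other two hold because $V$ is a commutative algebra with unit $T_0$.

Let $(U',\Pi')$ be another such pair. The vectors $T_0,UT_0,\dots,U^nT_0$ reduce under $\varepsilon$ to $T_0,\dots,T_n$, so they form a basis of $V$ by \eqref{square}. The same holds for $U'$. Suppose that $U\equiv U'$ modulo $I_k$, which is true for $k=1$. From
$$\Pi(U^iT_0)=U^iP,\qquad \Pi'(U'^iT_0)=U'^iP$$
we get $\Pi\equiv\Pi'$ modulo $I_k$. Hence $D(u_{ab}-u'_{ab})\in I_k$, and $U\equiv U'$ modulo $I_{k+1}$. By induction the two pairs coincide.
\end{proof}

\subsubsection{The solution}

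\begin{defi}
Put $\Omega_0=\tau$, and define $\Omega_1,\dots,\Omega_n\in S$ by
\begin{equation}\label{omega}
D\Omega_a=\Omega_n\Omega_{a-1},\qquad \Omega_a|_{\tau=0}=q\,\delta_{a,n}\qquad(1\leq a\leq n).
\end{equation}
\end{defi}

These equations determine the coefficients order by order, and the same induction shows that every $\Omega_a$ is odd. By \eqref{square}, $\Omega_n^2=1$ and $\Omega_a^2=0$ for $a<n$.

\begin{prop}\label{solution}
With the convention $T_{n+1}=0$, we have
$$UT_a=T_{a+1}+\Omega_aT_{n-a}\qquad(0\leq a\leq n).$$
Equivalently, $G_{ab}^{\mathrm{odd}}=\delta_{a,b}\,\Omega_a$.
\end{prop}

\begin{proof}
Let $U'$ be the operator given by the right-hand side, so that
$$u'_{ab}=\delta_{a+b,n-1}+\delta_{a,b}\,\Omega_a.$$
It has the required value at $\tau=0$, and is therefore invertible. Put $\Pi'=\Omega_nU'^{-1}$. This operator commutes with $U'$, and $\Pi'T_0=P$ because $U'P=\Omega_nT_0$. By Lemma \ref{ode}, it remains to check the last equation of \eqref{system}.

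For $a=0$, both sides of that equation equal $\delta_{0,b}$. Let $a\geq1$ and put $\Delta_a=1+\Omega_{a-1}\Omega_{n-a}$. Since $\Omega_{a-1}^2=0$, we have $\Delta_a\Omega_{a-1}=\Omega_{a-1}$. Therefore
\begin{align*}
U'(\Delta_aT_{a-1}+\Omega_{a-1}T_{n-a})
&=(\Delta_a+\Omega_{a-1}\Omega_{n-a})\,T_a+(\Delta_a\Omega_{a-1}+\Omega_{a-1})\,T_{n-a+1}\\
&=T_a.
\end{align*}
It follows that
$$g(\Pi'T_a,T_b)=\delta_{a+b,n+1}\,\Omega_n\Delta_a+\delta_{a,b}\,\Omega_n\Omega_{a-1}.$$
The first term is odd and the second is even. The even part is thus $\delta_{a,b}D\Omega_a=Du'_{ab}$, as required.
\end{proof}

\subsection{Odd counts}\label{odd}

From now on we set $q=1$ and keep the same notation. By \eqref{dim}, a non-zero invariant $\gw{P^k,P,P}_d$ has $d=k+1-2k/m$. So $d+k$ is odd exactly when $m$ divides $k$, and Proposition \ref{solution} gives
\begin{equation}\label{gen}
\Omega_n=\sum_{\ell\geq0}N_\ell\,\tau^{[m\ell]}.
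\end{equation}
We now read the indices of the $\Omega_a$ modulo $m$.

\paragraph{The closed formula.}
For $a\in\Z/m\Z$, let $E_a(y)$ be the sum of the terms $y^i/i!$ with $i\equiv a+1$ modulo $m$. Then $E_0=E$, $E_n=E'$ and $E_a'=E_{a-1}$. The series $\omega_a=E_a(y(\tau))$ satisfy
$$\omega_0=\tau,\qquad \omega_a'=\omega_{a-1}/\omega_n,\qquad \omega_a(0)=\delta_{a,n}.$$
A divided power series with integer coefficients and constant term $1$ has an inverse of the same kind. By induction on the order, the coefficients of the $\omega_a$ in the basis $\tau^k/k!$ are therefore integers. Modulo two we have $1/\omega_n=\omega_n$ by \eqref{square}, so the system becomes \eqref{omega}. Hence $\omega_n$ reduces to $\Omega_n$, which proves the first statement of Theorem \ref{parity}.

\paragraph{Squaring the derivation.}
Consider the derivation $\partial=\Omega_nD$. Since $\Omega_n^2=1$,
$$D=\Omega_n\partial,\qquad \partial\Omega_a=\Omega_{a-1}\quad\text{for all }a\in\Z/m\Z.$$
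In characteristic two the square of a derivation is a derivation, and
\begin{equation}\label{hoch}
(f\partial)^2=f^2\partial^2+f\,\partial(f)\,\partial.
\end{equation}
The next lemma is a computation of $p$-curvature type. See \cite{PS} for the $p$-curvature of the small quantum connection.

\begin{lemm}\label{frob}
The identity
$$D^K=\partial^K+\Omega_{-K}D$$
holds for $K=2$. If $n$ is even, it holds for $K=2^s$ with $1\leq s\leq h$.
\end{lemm}

\begin{proof}
For $K=2$, apply \eqref{hoch} to $f=\Omega_n$. Now let $n$ be even and suppose that the identity holds for $K=2^s$ with $1\leq s<h$. Write it as $D^K=\partial^K+f\partial$, with $f=\Omega_{-K}\Omega_n$. As $K\not\equiv1$ modulo $m$, the series $\Omega_{-K}$ has no constant term, and $f^2=0$. Since $\partial^K$ is a derivation, squaring gives
$$D^{2K}=\partial^{2K}+\bigl(\partial^K(f)+f\,\partial(f)\bigr)\partial=\partial^{2K}+cD$$
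for some series $c$. Applying this to $\tau=\Omega_0$ gives $0=\Omega_{-2K}+c$.
\end{proof}

\subsubsection{Case of odd $n$}

Here $m$ is even, so the indices have a well defined parity. Let $J$ be the ideal generated by the $\Omega_b$ with $b$ even. Its elements have no constant term. Lemma \ref{frob} gives $D^2\Omega_a\equiv\Omega_{a-2}$ modulo $J$ for every $a$. The derivation $D^2$ therefore preserves $J$, and
$$D^{m\ell}\Omega_n\equiv\Omega_{n-m\ell}=\Omega_n\pmod J.$$
Comparing constant terms and using \eqref{gen}, we find that $N_\ell$ is odd. This is assertion 1 of Theorem \ref{parity}.

\subsubsection{Case of even $n$}

By \eqref{omega} and induction on $a$,
\begin{equation}\label{lead}
\Omega_a\equiv\tau^{[a+1]}\pmod{I_{a+2}}\qquad(0\leq a<n).
\end{equation}
Let $K=2^s$ with $1\leq s<h$. Put $\ell=\lceil K/m\rceil$ and $b=m\ell-K$. Since $K$ is congruent to neither $0$ nor $1$ modulo $m$, we have $1\leq b\leq n-1$. Lemma \ref{frob} and \eqref{lead} give
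$$D^K\Omega_n=\Omega_{b-1}+\Omega_b\,D\Omega_n\equiv\tau^{[b]}\pmod{I_{b+1}}.$$
The coefficient of $\tau^{[K+b]}$ in $\Omega_n$ is thus $1$, and $N_\ell$ is odd.

Now let $K=2^h$. Then $\Omega_{-K}=\Omega_n$, and Lemma \ref{frob} reads
\begin{equation}\label{last}
D^K=\partial^K+\partial.
\end{equation}
Choose a series $z$ with $Dz=\Omega_n$. We have $\partial z=1$, so \eqref{last} gives
$$D^{K-1}\Omega_n=D^Kz=1.$$
The coefficient of $\tau^{[K-1]}$ in $\Omega_n$ is therefore $1$, and all later coefficients vanish. This completes the proof of Theorem \ref{parity}.

\paragraph{Beyond $2^h$ points.}
The following complement is not needed for the three theorems. It shows that further incidence conditions produce no odd counts with many points.

\begin{prop}\label{vanish}
Let $n$ be even and $K=2^h$. Then $\gw{P^K,T_{a_1},\dots,T_{a_l}}$ is even for all $l\geq3$ and all $a_1,\dots,a_l$.
\end{prop}

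\begin{proof}
Write $[T_{a_1},\dots,T_{a_l}]$ for this number modulo two. By \eqref{last}, the derivation $D^K$ kills every $\Omega_a$. The matrix with columns $U^iT_0$ has entries in the algebra generated by the $\Omega_a$, by Proposition \ref{solution}. So does its inverse, by \eqref{square}. Multiplication by $T_a$ is therefore a polynomial in $U$ with coefficients in this algebra. Hence $D^K$ kills all structure constants of $*$, which settles $l=3$.

Let $l\geq4$ and assume the result for smaller values. Write the WDVV equations in divided powers of all the coordinates dual to $T_0,\dots,T_n$, and apply the derivation $D^K$. Take the coefficient corresponding to a list $\gamma$ of $l-3$ insertions. By induction, only the terms in which all of $\gamma$ accompanies $P^K$ survive. If $\cdot$ denotes the small quantum product, we obtain
$$[H\cdot T_a,T_b,T_c,\gamma]+[H,T_a,T_b\cdot T_c,\gamma]=[H\cdot T_b,T_a,T_c,\gamma]+[H,T_b,T_a\cdot T_c,\gamma].$$
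The second term on each side vanishes by the divisor axiom and induction. A factor $H$ can thus be moved from one insertion to another. Consequently $[T_a,T_b,T_c,\gamma]=[T_0,T_a\cdot T_b,T_c,\gamma]$, which is zero by the fundamental class axiom.
\end{proof}

\begin{rema}
Consider a count of stable maps of degree $d$ through $k$ points, with any further linear conditions, whose stabilized source lies in a given stratum of curves with $\nu$ nodes. By the splitting axiom it is a sum of products of $\nu+1$ invariants. If it is odd, then $\nu\leq m(d-d(k))$ for dimension reasons, and $k\leq(\nu+1)(2^h+2)$ by Proposition \ref{vanish}. Hence
$$d-d(k)\geq\frac1m\left(\frac{k}{2^h+2}-1\right).$$
Such counts can therefore improve the linear term of Theorem \ref{exist} by a factor of at most three.
\end{rema}

\subsection{Cohomology of the real fibres}\label{fibres}

We prove Theorem \ref{betti}. Let $\varphi:F_x\to\DM_{0,k}$ be the real morphism which forgets the map and stabilizes the source. For general $x$, the class $\varphi_*[F_x]$ is the Gromov--Witten class of degree $d$ with $k$ point insertions.

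\paragraph{Boundary classes.}
Single out $j+2$ labels $c_0,\dots,c_{j+1}$. Let $\mathcal P$ be the set of ordered partitions $\pi=(A_0,\dots,A_j)$ of the other $m\rho$ labels such that $|A_i|=m\ell_i$ with $\ell_i\in\cL\setminus\{0\}$. Its cardinality is the sum in Theorem \ref{betti}. For $1\leq i\leq j$, put
$$B_i(\pi)=\{c_0,\dots,c_{i-1}\}\cup A_0\cup\dots\cup A_{i-1}.$$
Write $\mathcal D(B)$ for the boundary divisor of $\DM_{0,k}$ which separates $B$ from its complement, and define
$$\alpha_\pi=\prod_{i=1}^j\mathcal D(B_i(\pi)),\qquad \beta_\pi=\prod_{i=1}^j\mathcal D(B_i(\pi)\cup\{c_i\}).$$

\begin{lemm}\label{matrix}
The matrix of intersection numbers $M_{\pi\pi'}=\alpha_\pi\cdot\beta_{\pi'}\cdot\varphi_*[F_x]$, indexed by $\mathcal P$, has odd determinant.
\end{lemm}

\begin{proof}
The sets $B_i(\pi)$ and $B_i(\pi')\cup\{c_i\}$ both contain $c_0$ and omit $c_{j+1}$. The corresponding divisors are therefore disjoint unless one set contains the other. Only the second contains $c_i$. So $M_{\pi\pi'}\neq0$ forces $B_i(\pi)\subset B_i(\pi')$ for every $i$. This relation is a partial order on $\mathcal P$, and $M$ is triangular for any total order refining it.

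For $\pi=\pi'$, the $2j$ divisors are distinct. They meet transversally along the closure of the stratum of chains whose successive components carry the labels
$$\{c_0\}\cup A_0,\quad\{c_1\},\quad A_1,\quad\{c_2\},\quad\dots,\quad\{c_j\},\quad A_j\cup\{c_{j+1}\}.$$
We apply the splitting axiom from left to right. By \eqref{dim}, the invariant $\gw{P^{m\ell+1},T_a}$ vanishes unless $a=n$, and then equals $N_\ell$. Moreover $\gw{T_0,P,T_b}=\delta_{0,b}$. Each component carrying an $A_i$ thus receives a point class at each of its nodes, and each component carrying only a $c_i$ contributes $1$. Hence $M_{\pi\pi}=N_{\ell_0}\cdots N_{\ell_j}$, which is odd.
\end{proof}

\paragraph{Passing to the real locus.}
An algebraic cycle of dimension $i$ on a projective variety $X$ over $\R$ has a Borel--Haefliger class in $H_i(X(\R);\Z/2\Z)$ \cite{BH}. This class commutes with push-forward, respects intersection products when $X$ is smooth, and gives the degree modulo two for zero-cycles. Let $\alpha_\pi^\R$ and $\beta_\pi^\R$ be the classes in $H^j(\R\DM_{0,k};\Z/2\Z)$ dual to those of $\alpha_\pi$ and $\beta_\pi$. Then
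$$\bigl\langle\varphi^*\alpha^\R_\pi\cup\varphi^*\beta^\R_{\pi'},\,[\R F_x]\bigr\rangle=M_{\pi\pi'}\bmod 2.$$
By Lemma \ref{matrix}, the classes $\varphi^*\alpha_\pi^\R$ are linearly independent. This proves the inequality of Theorem \ref{betti}.

\paragraph{Growth for odd $n$.}
In this case $\cL$ contains all non-negative integers. Put $K=m\rho$. If $j<\rho$, choose positive $\ell_i$ which differ by at most one. Then $m\ell_i\leq2K/(j+1)$, and the corresponding term of the sum is at least
$$\frac{(K/3)^K}{(2K/(j+1))^K}=\left(\frac{j+1}{6}\right)^K.$$
Now fix $j$. If empty parts are allowed, the number of partitions is
$$m^{-j-1}\sum(\zeta_0+\dots+\zeta_j)^K,$$
where the $\zeta_i$ run over the $m$-th roots of unity. The $m$ terms with all $\zeta_i$ equal contribute $m^{-j}(j+1)^K$. The other terms are exponentially smaller, and at most $(j+1)j^K$ partitions have an empty part. This completes the proof of Theorem \ref{betti}.

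\subsection{Conclusion}

We now choose the integer $\rho$ of Proposition \ref{glue}. The degree $d_0=k-1-2\rho$ satisfies
\begin{equation}\label{excess}
d_0-d(k)=\frac{2(k-2)}{m}-2\rho.
\end{equation}

\begin{prop}\label{final}
For every $k\geq2$ there is an integer $\rho\geq0$ such that $k-1-m\rho\geq1$, the integer $\rho$ is a sum of $k-1-m\rho$ elements of $\cL$, and
\begin{align*}
d_0&<d(k)+2 &&\text{if $n$ is odd,}\\
d_0&<d(k)+4+\frac2m\left\lfloor\frac{k}{2^h}\right\rfloor &&\text{if $n$ is even.}
\end{align*}
\end{prop}

\begin{proof}
Since $0\in\cL$, it is enough to write $\rho$ as a sum of at most $k-1-m\rho$ elements of $\cL$. If $n$ is odd, take $\rho=\lfloor(k-2)/m\rfloor$, which belongs to $\cL$.

Let $n$ be even, so that $2\leq h\leq m-1$. Put $\lambda_s=\lceil2^s/m\rceil$ for $1\leq s<h$, and $\lambda_h=(2^h-1)/m$. These integers belong to $\cL$ by Theorem \ref{parity}. They satisfy $\lambda_1=1$ and $\lambda_{s+1}\leq2\lambda_s$. A non-negative integer less than $\lambda_{s+1}$ can thus be brought below $\lambda_s$ by subtracting $\lambda_s$ at most once. After division by $\lambda_h$, it follows that every $\rho\geq0$ is a sum of at most $\rho/\lambda_h+h-1$ elements of $\cL$.

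If $k<h$, take $\rho=0$. Then \eqref{excess} is less than $2$. If $k\geq h$, take
$$\rho=\left\lfloor\frac{(k-h)(1-2^{-h})}{m}\right\rfloor.$$
Since $m+1/\lambda_h=m/(1-2^{-h})$, we have $m\rho+\rho/\lambda_h\leq k-h$. In other words,
$$k-1-m\rho\ \geq\ \rho/\lambda_h+h-1\ \geq\ 1,$$
which gives the required decomposition. Finally, \eqref{excess} yields
$$d_0-d(k)<2+\frac{2(h-2)}{m}+\frac2m\cdot\frac{k-h}{2^h}<2+\frac{2(h-1)}{m}+\frac2m\left\lfloor\frac{k}{2^h}\right\rfloor,$$
and $2(h-1)/m<2$.
\end{proof}

An integer $d$ satisfying the hypothesis of Theorem \ref{exist} has $d_0<d+1$, hence $d\geq d_0$. Theorem \ref{exist} now follows from Proposition \ref{glue} with $j=k-2-m\rho$.

\end{document}
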